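\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Diffc}{\operatorname{Diff}_{\mathrm c}}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title{The rate of vanishing of geodesic distance on diffeomorphism groups, and branched transport}
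\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The right-invariant $W^{s,p}$-distance on the compactly supported diffeomorphisms of an $n$-manifold is known to vanish exactly when $s<1$ and $sp\le n$. We determine how it vanishes, in this whole range. If paths may compress volume by a factor of at most $K$, then the distance between two distinct isotopic diffeomorphisms is comparable to $K^{s/n-1/p}$ when $sp<n$, and to $(\log K)^{1/p-1}$ when $sp=n$. On $\R^n$ we find the leading term: divided by the capacity of a ball of volume $1/K$, the distance converges to a constant multiple of a branched transport distance with exponent $1-sp/n$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a sharp quantitative form of the vanishing of geodesic distance on $\Diffc(\M)$, the group of compactly supported diffeomorphisms of an $n$-dimensional Riemannian manifold. The length of a path in this group is the time integral of the $W^{s,p}$-norm of its velocity field. Precise definitions are in Section~\ref{sec:pre}.

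Michor and Mumford \cite{MM05} discovered that, for the $L^2$-norm, isotopic diffeomorphisms can be joined by arbitrarily short paths. This was extended to $H^s$, $s<1/2$, in \cite{BBHM13,BBM13}, and to $W^{s,p}$, $s<\min\{1,n/p\}$, by Jerrard and Maor \cite{JM19a}. The critical exponents were settled by Bauer, Harms and Preston \cite{BHP20} in dimension one and by Jerrard and Maor \cite{JM19b} in general.

\begin{theorem}[\cite{JM19a,BHP20,JM19b}]\label{thm:known}
The $W^{s,p}$-distance vanishes if and only if $s<1$ and $sp\le n$.
\end{theorem}

It is pointed out in \cite{JM19a} that a short path has to compress parts of the manifold into small sets. We ask how much compression is needed. Let $\dist^K$ be the infimum of the lengths of those paths whose Jacobian never falls below $1/K$. Theorem~\ref{thm:known} says that $\dist^K\to0$ as $K\to\infty$. Its proofs were not designed to give a rate; the main construction of \cite{JM19a}, for example, compresses by a factor of at least $k^{\log k}$ to obtain a length bound that is polynomial in $1/k$. We know of no earlier sharp estimate.

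\begin{theorem}\label{thm:rate}
Let $s<1$. For any two distinct isotopic diffeomorphisms, $\dist^K$ is comparable, as $K\to\infty$, to $K^{s/n-1/p}$ if $sp<n$, and to $(\log K)^{1/p-1}$ if $sp=n$.
\end{theorem}

In both cases the rate is $\cp(1/K)$, the $W^{s,p}$-capacity of a ball of volume $1/K$. Our main result identifies the geometry that appears when we divide by it. Let the particles travel in point masses that are free to merge and split, and let masses $m_k$ moving with velocities $v_k$ cost
\begin{equation}\label{eq:intro}
\Big(\sum_k m_k^{\alpha}|v_k|^p\Big)^{1/p},\qquad \alpha=1-\frac{sp}n,
\end{equation}
per unit time. Let $\B(\phi_0,\phi_1)$ be the least cost of taking each particle $x$ from $\phi_0(x)$ to $\phi_1(x)$. For $n\le2$ the motion is also subject to a topological constraint.

\begin{theorem}\label{thm:limit}
On $\R^n$, whenever $s<1$ and $sp\le n$,
\[
\dist^K(\phi_0,\phi_1)=\big(\theta\,\B(\phi_0,\phi_1)+o(1)\big)\cp(1/K),
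\]
where $\theta\in(0,1]$ depends only on $n,s,p$.
\end{theorem}

The detailed statement is Theorem~\ref{thm:main}. In the original case of Michor and Mumford it reads as follows.

\begin{corollary}
For the $L^2$-metric on $\Diffc(\R^n)$, $n\ge3$, and isotopic $\phi_0,\phi_1$, we have $\sqrt K\dist^K(\phi_0,\phi_1)\to\|\phi_1-\phi_0\|_{L^2}$.
\end{corollary}

For $p=1$, \eqref{eq:intro} is the cost of branched transport \cite{Gil67,Xia03,MSM03,BCM09}, in the synchronized form of \cite{BF08}. The two conditions in Theorem~\ref{thm:known} can be read off from it. The condition $sp\le n$ says that $\alpha\ge0$. The condition $s<1$ says that collecting a cube into a point along the dyadic tree has finite cost; for $p=1$ it is the classical irrigability condition $\alpha>1-1/n$.

The proof has three main ingredients. First, a variant of the squeezing step of \cite{JM19a} opens gaps of almost zero density between the cells of a fine grid. In the gaps the constraint is inactive, so Theorem~\ref{thm:known} corrects errors there at no cost. Second, the cells are gathered into drops along the dyadic tree of \cite{Xia03}. Third, the drops are moved. Since a drop may gain by deforming as it goes, $\theta$ is defined by a variational problem. A concentration argument in the manner of Lions \cite{Lio84} shows that a nearly optimal motion keeps the drop together, and a time reversal followed by a half turn makes that motion periodic. Limits of paths are described by measures on trajectories, as in the work of Brenier \cite{Bre89} and Shnirelman \cite{Shn94} on ideal fluids.

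We constrain compression only, and our paths expand small sets by uncontrolled factors. We also do not know $\theta$ in closed form unless $s=0$, $p=1$ or $sp=n$.

\section{Preliminaries and main result}\label{sec:pre}

Throughout, $0\le s<1$, $1\le p<\infty$ and $sp\le n$. We set
\[
\alpha=1-\frac{sp}n,\qquad \frac1q=\frac1p-\frac sn=\frac\alpha p,\qquad \frac1{q'}=1-\frac1q .
\]
For a scalar or vector valued $f$ on $\R^n$ and $s>0$, let
\[
[f]^p=\iint\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,\qquad \|f\|^p=\|f\|_{L^p}^p+[f]^p,
\]
where $|\cdot|$ is the Euclidean length. For $s=0$ both symbols denote the $L^p$-norm. On a manifold $\M$ of bounded geometry the norm is defined in charts, as in \cite{JM19a}. Multiplication by a test function and push-forward by an element of $\Diffc(\M)$ are bounded operators.

Paths $(\phi_t)_{t\in[0,1]}$ in $\Diffc(\M)$ are piecewise smooth and supported in a compact set. The velocity of a path is $u_t=\pl_t\phi_t\circ\phi_t^{-1}$, and its length is $\len\phi=\int_0^1\|u_t\|\,dt$. A path of length less than $\ell$ can be parametrized so that $\|u_t\|\le\ell$. A \textbf{flow} is a path starting at $\id$, and $\Diff_0(V)$ is the group of endpoints of flows supported in the open set $V$. We write $J\phi$ for the Jacobian determinant, and often omit the sign $\circ$.

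\begin{definition}
$\dist^K(\phi_0,\phi_1)$ is the infimum of the lengths of the paths from $\phi_0$ to $\phi_1$ with $J\phi_t\ge1/K$ everywhere, for all $t$. Also,
\[
\cp(m)=\inf\{\|f\|:\ f\in C_c^\infty(\R^n),\ f\ge1\text{ on a ball of volume }m\}.
\]
\end{definition}

Next let $\phi_0,\phi_1\in\Diffc(\R^n)$ be joined by a path supported in an open cube $\Omega=I^n$. A \textbf{plan} is a finite measure $\pi$ on $C([0,1];\R^n)$ whose image under $\gamma\mapsto(\gamma(0),\gamma(1))$ equals the image of Lebesgue measure on $\Omega$ under $(\phi_0,\phi_1)$. Every path from $\phi_0$ to $\phi_1$ has a plan, namely the distribution of its trajectories $t\mapsto\phi_t(x)$, $x\in\Omega$. If $n\le2$, a plan is \textbf{admissible} if it is a weak limit of plans of paths. If $n\ge3$, every plan is admissible.

\begin{definition}
Let $m_\pi(t,y)=\pi\{\gamma:\gamma(t)=y\}$, and
\[
\E(\pi)=\int_0^1\Big(\int|\dot\gamma(t)|^p\,m_\pi(t,\gamma(t))^{\alpha-1}\,d\pi(\gamma)\Big)^{1/p}dt .
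\]
Here $0^0=1$, $0\cdot\infty=0$, and $\E(\pi)=\infty$ unless almost every $\gamma$ is absolutely continuous. We define $\B(\phi_0,\phi_1)$ as the infimum of $\E$ over admissible plans.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\ge1$, $0\le s<1$, $1\le p<\infty$ and $sp\le n$. Let $\M$ have bounded geometry, and let $\phi_0\ne\phi_1$ be joined by a path in $\Diffc(\M)$.
\begin{enumerate}
\item There is $C$ such that $C^{-1}\cp(1/K)\le\dist^K(\phi_0,\phi_1)\le C\cp(1/K)$ for all large $K$.
\item If $\M=\R^n$, then
\[
\lim_{K\to\infty}\frac{\dist^K(\phi_0,\phi_1)}{\cp(1/K)}=\theta\,\B(\phi_0,\phi_1).
\]
Here $\theta=1$ if $s=0$, $p=1$ or $sp=n$. Otherwise $\theta$ is given by \eqref{eq:theta}, and $1-\frac1p+\frac sn\le\theta\le1$.
\end{enumerate}
\end{theorem}

In particular $\B$ is a finite metric on each isotopy class, and is independent of $\Omega$. For $s=0$ and $n\ge3$ straight trajectories are optimal, so $\B=\|\phi_1-\phi_0\|_{L^p}$. Theorem~\ref{thm:rate} follows from part 1 and Lemma~\ref{lem:cap}(a) below.

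\paragraph{Vanishing distance in an open set}
We use Theorem~\ref{thm:known} in the following form.

\begin{theorem}[\cite{JM19a,BHP20,JM19b}]\label{thm:local}
If $V\subset\R^n$ is open, then every element of $\Diff_0(V)$ is the endpoint of arbitrarily short flows supported in $V$.
\end{theorem}

Indeed, the constructions in those papers take place in a fixed cube, which can be rescaled into any component $V'$ of $V$. They show that the endpoints of arbitrarily short flows form a nontrivial normal subgroup of $\Diff_0(V')$, and this group is simple \cite[Theorem~2.1.1]{Ban97}.

\paragraph{Estimates for the norm}
We have $[f(\cdot/r)]=r^{n/q}[f]$, and $\|f(\cdot/r)\|\le r^{n/q}\|f\|$ if $r\le1$. So rescaling a flow by $r\le1$ multiplies its length by at most $r^{1+n/q}$. For $f$ supported in a fixed cube, the definition gives
\begin{equation}\label{eq:interp}
\|f\|\le C\|f\|_\infty^{1-s}\|df\|_\infty^s .
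\end{equation}
If the $f_k$ have disjoint supports, at most two of them contribute to any one difference, and hence
\begin{equation}\label{eq:disjoint}
\Big\|\sum f_k\Big\|^p\le2^{p-1}\sum\|f_k\|^p .
\end{equation}
Thus flows with disjoint supports and lengths $\ell_k$ can be run simultaneously with length at most $3(\sum\ell_k^p)^{1/p}$. In particular, rescaling flows of length at most $\ell$ on the unit cube into each of its dyadic subcubes of side $2^{-j}$ gives a flow of length at most
\begin{equation}\label{eq:level}
3\cdot2^{-j(1-s)}\ell .
\end{equation}
If the supports in \eqref{eq:disjoint} are at mutual distance at least $d$ and have total measure $\e$, then pairs of points from different supports contribute at most $C_d\,\e\sum\|f_k\|_{L^p}^p$. In that case
\begin{equation}\label{eq:far}
\Big\|\sum f_k\Big\|^p\le(1+C_d\,\e)\sum\|f_k\|^p .
\end{equation}
Now let $s>0$. If $\sum|\chi_k|^p\le1$, Minkowski's inequality gives
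\begin{equation}\label{eq:loc}
\Big(\sum_k[\chi_kf]^p\Big)^{1/p}\le[f]+\sum_k\Big(\iint\frac{|\chi_k(x)-\chi_k(y)|^p|f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\Big)^{1/p}.
\end{equation}
Finally, since $\int_{\R^n\setminus E}|x-y|^{-n-sp}dy\ge c|E|^{-sp/n}$,
\begin{equation}\label{eq:small}
\|f\|_{L^p}\le C|\{f\ne0\}|^{s/n}[f].
\end{equation}

\paragraph{Capacity}
For $0<a\le1$ let $\kappa(a)=a^{n/q}$ if $sp<n$, and $\kappa(a)=(\log(e/a))^{1/p-1}$ if $sp=n$. Note that
\begin{equation}\label{eq:kappa}
\tau^{n/q}\kappa(\lambda/\tau)\le\kappa(\lambda)\log(e/\tau),\qquad \lambda\le\tau\le1 .
\end{equation}
For $sp<n$, let $c_0$ be the infimum of $[f]$ over test functions with $f\ge1$ on a ball of volume one. It is positive by Sobolev's inequality.

\begin{lemma}\label{lem:cap}
\begin{enumerate}
\item[(a)] $\cp(a^n)$ is comparable to $\kappa(a)$. If $sp<n$, then $K^{1/q}\cp(1/K)\to c_0$.
\item[(b)] If $f$ has compact support and $|f|\ge v>0$ on a set of measure $m$, then $\|f\|\ge v\cp(m)$. If $sp<n$, also $[f]\ge vc_0m^{1/q}$.
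\item[(c)] For fixed $m>0$, $\cp(m/K)/\cp(1/K)\to m^{1/q}$. Moreover, there are test functions equal to $1$ on a ball of volume $m/K$, of norm $(1+o(1))\cp(m/K)$, whose supports shrink to a point.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=0$ we have $\cp(m)=m^{1/p}$ and everything is clear, so let $s>0$. Part (a) follows by scaling if $sp<n$. If $sp=n$ it is the classical estimate for the capacity of a ball \cite[Sections 4.4 and 5.1]{AH96}. Symmetric decreasing rearrangement does not increase $[f]$ \cite[Theorem A.1]{FS08}. Together with mollification and a slight dilation, this gives (b).

For (c), take $f$ symmetric decreasing and almost optimal for $\cp(1/K)$, and let $g=\min\{1,(f-\e)_+/(1-\e)\}$. Its support is a ball of volume at most $(\|f\|/\e)^p\to0$, so $\|g\|_{L^p}=o([g])$ by \eqref{eq:small}. Dilating $g$ and then letting $\e\to0$ gives $\limsup\cp(m/K)/\cp(1/K)\le m^{1/q}$. The same bound with $1/m$ gives the limit. The required test functions are mollifications of such dilates, with $\e\to0$ slowly.
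\end{proof}

Consequently, for concentric cubes of sides $b<d\le1$, there is a test function $\chi$ on the larger one, equal to $1$ near the smaller one, with
\begin{equation}\label{eq:bump}
\|\chi\|\le Cd^{n/q}\kappa(b/d)(1-b/d)^{-s}.
\end{equation}
To see this, rescale to $d=1$. If $b\le1/2$, truncate a function from (a) and multiply it by a fixed cutoff. If $b>1/2$, use \eqref{eq:interp}.

\paragraph{The lower bound for the rate}
Let $s>0$ and $J\phi\ge1/K$. By Lemma~\ref{lem:cap}(b), the decreasing rearrangement of $|f\circ\phi|$ satisfies
\begin{equation}\label{eq:star}
|f\circ\phi|^*(y)\le\|f\|/\cp(y/K).
\end{equation}
For $y$ in a bounded interval, $\cp(1/K)/\cp(y/K)$ is at most $C(1+y^{-1/q}+|\log y|)$ and tends to $y^{-1/q}$. So for sets $A$ of a fixed measure $m$,
\begin{equation}\label{eq:one}
\cp(1/K)\,m^{1/q}\cdot\frac1m\int_A|f\circ\phi|\le(q'+o(1))\|f\|,
\end{equation}
uniformly in $f,\phi,A$. For $s=0$ we have instead
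\begin{equation}\label{eq:zero}
\cp(1/K)\|f\circ\phi\|_{L^p}\le\|f\|.
\end{equation}
Up to constants, these bounds hold on $\M$ for $f$ supported in a fixed compact subset of a chart. Choose a test function $\zeta$ in a chart, and a small ball $A$, with $\zeta\circ\phi_0-\zeta\circ\phi_1=1$ on $A$. Along a path, $\pl_t(\zeta\circ\phi_t)=f_t\circ\phi_t$, where $f_t=d\zeta(u_t)$ and $\|f_t\|\le C\|u_t\|$. Integrating over $A$ and over $t$ proves the lower bound in part 1 of Theorem~\ref{thm:main}.

\paragraph{The strategy for the rest of the proof}
Section~\ref{sec:rate} proves the upper bound in part 1. Section~\ref{sec:drop} defines and studies $\theta$. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two inequalities in part 2. Except in Section~\ref{sec:drop}, $o(1)$ and $O(1)$ refer to $K\to\infty$.

\section{Construction with the sharp rate}\label{sec:rate}

We first show that the constraint needs to be checked only inside the cells of a fine grid. We then gather these cells into a single drop, away from the support of the target diffeomorphism.

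\subsection{Step I: Opening gaps}

Divide $\Omega=I^n$ into cubes of side $\delta\le1$, and let $0<\e\le1/4$. Let $F_{\delta,\e}$ be the union of the concentric closed cubes of side $(1-\e)\delta$.

\begin{proposition}\label{pn:gaps}
Let $\psi_t$ be a path from $\phi_0$ to $\phi_1$ supported in $\Omega$. Suppose that $J\phi_0,J\phi_1\ge1/K$ everywhere, and that $J\psi_t\ge1/K$ on $F_{\delta,\e}$. Then, with $K'=(1-2\e)^{-n}K$,
\[
\dist^{K'}(\phi_0,\phi_1)\le\len\psi+C\delta^{1-s},
\]
where $C$ is independent of $\psi,K,\delta,\e$.
\end{proposition}

\begin{proof}
Given $\eta>0$, choose $\sigma\in\Diffc(\R)$ that fixes the grid points of $\bar I$, is supported within distance $\delta$ of $I$, and satisfies $\sigma'\ge1-2\e$. We also require $\sigma'\ge1/\eta$ at every point whose image is within $\e\delta/2$ of a grid point. Such a map is obtained by prescribing the derivative of $\sigma^{-1}$. Put $f(y)=\sigma(y)-y$, and let $\chi:\R^{n-1}\to[0,1]$ be a fixed cutoff equal to $1$ on $I^{n-1}$. Let $S_t$ be the flow obtained by performing, for $j=1,\dots,n$ in turn, the homotopies
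\[
x\mapsto x+t\chi(x')f(x_j)e_j ,
\]
where $x'$ denotes the coordinates other than $x_j$.

The velocity of each homotopy is bounded by $\delta$. Its derivatives are $\chi f'/(1+t\chi f')$ and $f\,d\chi/(1+t\chi f')$, which are bounded by $C/t$ because $f'\ge-1/2$. By \eqref{eq:interp},
\[
\len S\le C\delta^{1-s}\int_0^1t^{-s}\,dt\le C\delta^{1-s},
\]
uniformly in $\eta$. Moreover $JS_t\ge(1-2\e)^n$, the map $S_1$ preserves $\Omega$, and $JS_1(x)\ge2^{-n}/\eta$ whenever $S_1(x)\in\Omega\setminus F_{\delta,\e}$.

Concatenate the paths $\phi_0S_t$, $\psi_tS_1$ and $\phi_1S_{1-t}$. The total length is as claimed. Since $J\psi_t$ has a positive minimum, independent of $\eta$, all three have Jacobian at least $1/K'$ when $\eta$ is small.
\end{proof}

\subsection{Step II: Gathering the cells}

\begin{lemma}\label{lem:gather}
Let $P=(-\frac12,\frac12)^n$, let $F\subset P$ be compact, and let $0<\lambda<1$. There is a flow $h_t$ supported in $P$, with $Jh_t\ge\lambda^n$ and $h_1(x)=\lambda x$ near $F$, such that
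\begin{enumerate}
\item[(a)] $\len h\le C$ in general;
\item[(b)] $\len h\le C\kappa(\lambda)$ if $F$ misses the faces of the dyadic subcubes of side $2^{-k}$, where $2^{-k(1-s)}\le\kappa(\lambda)$.
\end{enumerate}
The constant depends only on $n,s,p$.
\end{lemma}

\begin{proof}
In both parts $F$ is compactly contained in the open cubes being moved. The cutoffs below can therefore be taken, up to translation, piecewise constant in time with finitely many changes.

(a) As $\tau$ decreases from $1$ to $\lambda$, use the velocity $-\chi(x)x/\tau$, where $\chi=1$ near $\tau F$ and $\chi$ is supported in $\min\{1,2\tau\}P$. The velocity is bounded by $C$, and its derivative by $C/(\tau(1-\tau))$. Now integrate \eqref{eq:interp}.

(b) First apply (a) in each subcube of side $2^{-k}$. By \eqref{eq:level} this costs at most $C\kappa(\lambda)$.

Suppose next that the $2^n$ children of a cube have each been contracted by $\lambda$ about their centres $c$. Rescale the parent to $P$, and translate the contracted children along $\tau c$, as $\tau$ decreases from $1$ to $\lambda$. The result is the contraction of the parent by $\lambda$. At stage $\tau$ the contracted children have side $\lambda/2$, and lie in disjoint concentric open cubes of side $\tau/2$. By \eqref{eq:bump} and \eqref{eq:kappa} the cost is at most
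\[
C\kappa(\lambda)\int_\lambda^1\log(e/\tau)(1-\lambda/\tau)^{-s}\,d\tau\le C\kappa(\lambda).
\]
Do this in all the cubes of side $2^{-j}$, for $j=k-1,\dots,0$. By \eqref{eq:level} the total cost is at most $C\kappa(\lambda)\sum_j2^{-j(1-s)}$.
\end{proof}

\subsection{Step III: Reaching the target}

Let $V$ be a ball with $\bar V\subset P\setminus\{0\}$, and let $\phi\in\Diff_0(V)$. Take $\lambda$ so small that $\lambda P$ misses $V$, and apply Lemma~\ref{lem:gather}(b) with $F=F_{2^{-k},1/4}$. By Theorem~\ref{thm:local} there is a flow $g_t$ in $V$ with $g_1=\phi$ and $\len g\le\kappa(\lambda)$. The concatenation of
\[
h_t,\qquad g_th_1,\qquad \phi h_{1-t}
\]
joins $\id$ to $\phi$, and has length at most $C_\phi\kappa(\lambda)$. Its Jacobian on $F$ is at least $\lambda^n/C_\phi$, because $g_t=\id$ near $h_1(F)$. Proposition~\ref{pn:gaps} and Lemma~\ref{lem:cap}(a) now give $\dist^K(\id,\phi)\le C_\phi\cp(1/K)$ for large $K$. The paths are supported in a fixed cube.

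On $\M$, the fragmentation lemma \cite[Lemma 2.1.8]{Ban97} writes $\phi_1\phi_0^{-1}$ as a finite product of maps which, in suitable charts, are of this kind. Passing to a chart and composing with a fixed diffeomorphism change lengths and Jacobians by bounded factors. This completes the proof of part 1 of Theorem~\ref{thm:main}.

\section{The cost of moving a drop}\label{sec:drop}

In this section $s>0$ and $sp<n$, and lengths are measured with $[\,\cdot\,]$ instead of $\|\cdot\|$.

A flow $g$ \textbf{carries} a compactly supported measure $\mu$ if each $\mu_t=(g_t)_*\mu$ has density at most $1$. If $\mu$ has mass $m$, then Lemma~\ref{lem:cap}(b) gives $\int|u_t|\,d\mu_t\le\int_0^m|u_t|^*\le(q'/c_0)m^{1/q'}[u_t]$. Hence
\begin{equation}\label{eq:travel}
\int\!\!\int_0^1|\pl_tg_t|\,dt\,d\mu\le\frac{q'}{c_0}\,m^{1/q'}\len g .
\end{equation}
Put $\Delta(g,\mu)=|\int(g_1(x)-x)\,d\mu|$. Let $D(T)$ be the supremum of $\Delta(g,\mu)$ over probability measures $\mu$ and flows $g$ of length at most $T$ that carry them. The function $D$ is increasing and subadditive, so we may define
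\begin{equation}\label{eq:theta}
\Theta=\lim_{T\to\infty}\frac{D(T)}T=\inf_{T>0}\frac{D(T)}T,\qquad \theta=\frac1{c_0\Theta}.
\end{equation}
Translating a ball rigidly shows that $\Theta\ge1/c_0$, and \eqref{eq:travel} shows that $\Theta\le q'/c_0$. So $1/q'\le\theta\le1$. If $p=1$, then Lemma~\ref{lem:cap}(b) and the layer cake formula give, for $m=1$,
\[
\int|u|\,d\mu\le\int_0^\infty|\{|u|>v\}|^{1/q}\,dv\le\frac1{c_0}\int_0^\infty[\mathbf 1_{\{|u|>v\}}]\,dv\le\frac{[u]}{c_0},
\]
and hence $\theta=1$.

For every $\eta>0$ we have $D(T)\le(\Theta+\eta)T+C_\eta$. By scaling, if $g$ carries a measure $\mu$ of mass $m$, then
\begin{equation}\label{eq:cell}
\Delta(g,\mu)\le(\Theta+\eta)m^{1/q'}\len g+C_\eta m^{1+1/n}.
\end{equation}
The next lemma lets us apply this bound to distant parts of a measure separately.

\begin{lemma}\label{lem:hardy}
For every $\eta>0$ there is $\Lambda>1$ with the following property. For every ball $B_r(z)$ there is $\chi\in C_c^\infty(B_{\Lambda r}(z);[0,1])$, equal to $1$ on $B_r(z)$, whose error term in \eqref{eq:loc} is at most $\eta[f]$ for all test functions $f$.
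\end{lemma}

\begin{proof}
Let $z=0$, and let $\chi$ be an $\e$-Lipschitz function of $\log|x|$. Since
\[
\int\big|\log(|x|/|y|)\big|^p\,|x-y|^{-n-sp}\,dx=C|y|^{-sp},
\]
the $p$-th power of the error is at most $C\e^p\int|f|^p|y|^{-sp}dy$. By the fractional Hardy inequality \cite[Theorem 1.1]{FS08}, this is at most $C\e^p[f]^p$.
\end{proof}

The definition of $\Theta$ involves only the barycentre. We now show that it is almost attained by a drop whose initial and final sizes are negligible compared with the distance travelled.

\begin{proposition}\label{pn:drop}
For every $\e>0$ there is $R\ge1$ such that the following holds for arbitrarily large $L$. Some flow of length at most $L$ carries a measure of mass at least $1-\e$ from $B_R(0)$ into a ball $B_R(w)$ with $|w|\ge(\Theta-\e)L$.
\end{proposition}

\begin{proof}
In the first two steps, $g$ has length at most $T$, where $T\ge1$, and carries a probability measure $\mu$.

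\textbf{1. An efficient flow has a concentration point.}
Tile $\R^n$ by cubes $Q$ of side $r$. Let $u_Q$ be the mean of $u$ on $Q$, and $[u]_Q$ its seminorm on $Q\times Q$. The Sobolev and Poincar\'e inequalities give $\|u-u_Q\|_{L^q(Q)}\le C[u]_Q$ and $|u_Q|\le Cr^{-n/q}[u]$. Since $1/q'=s/n+(1-1/p)$, H\"older's inequality yields
\[
\int|u|\,d\mu_t\le C\sum_Q\mu_t(Q)^{1/q'}[u]_Q+Cr^{-n/q}[u]\le C\Big(\max_Q\mu_t(Q)^{s/n}+r^{-n/q}\Big)[u].
\]
Fix $r$ large. If $\Delta(g,\mu)\ge\Theta T/2$, then $\mu_t(Q)\ge2\e_0$ for some $t$ and $Q$, where $\e_0=\e_0(n,s,p)>0$. By \eqref{eq:travel}, the particles that travel farther than $MT$ have mass at most $C/M$. So for some $M_0=M_0(n,s,p)$, after a translation, $\mu(B_{M_0T}(0))\ge\e_0$.

\textbf{2. Almost all the mass is near that point.}
Let $\e<\e_0$. We claim that there is $\eta>0$ such that, for all large $T$ and some $R=R(\e,T)$,
\begin{equation}\label{eq:claim}
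\Delta(g,\mu)\ge(\Theta-\eta)T\quad\Longrightarrow\quad\text{some ball of radius $R$ has $\mu$-mass at least }1-\e .
\end{equation}
Let $\eta<\min\{1,\Theta/2\}$, and take $\Lambda$ from Lemma~\ref{lem:hardy}. Put $r_1=T\max\{M_0,1/\eta\}$ and $r_{j+1}=4\Lambda r_j$. For some $j\le1+1/\eta$, the annulus $r_j\le|x|<r_{j+1}$ has mass at most $\eta$. Discard it, together with the particles that travel farther than $r_1$. The discarded mass is at most $C\eta$, and by \eqref{eq:travel} it contributes at most $C\eta^{1/q'}T$ to $\Delta$.

What remains is an inner part, of mass $m_1$, that stays in $B_{2r_j}$, and an outer part, of mass $m_2\le1-\e_0$, that stays outside $B_{2\Lambda r_j}$. These are carried by the flows of $\chi u_t$ and $(1-\chi)u_t$, with $\chi$ from Lemma~\ref{lem:hardy}. By \eqref{eq:loc}, the lengths of these flows satisfy $(T_1^p+T_2^p)^{1/p}\le(1+2\eta)T$. By \eqref{eq:cell} and H\"older's inequality,
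\[
\Theta-\eta\le(\Theta+\eta)(1+2\eta)\max\{m_1,m_2\}^{s/n}+2C_\eta/T+C\eta^{1/q'} .
\]
For $\eta$ small and then $T$ large, this forces $\max\{m_1,m_2\}\ge1-\e$. Hence $m_1\ge1-\e$, which proves \eqref{eq:claim}.

\textbf{3. Conclusion.}
Fix such a $T$ with $D(T)\le(\Theta+\e\eta)T$. For a large integer $N$ put $L=NT$, and choose $g,\mu$ with $\len g\le L$ and $\Delta(g,\mu)\ge\Theta L-1$. Cut $g$ into $N$ pieces of length at most $T$. If $b$ of them fail the hypothesis of \eqref{eq:claim}, then
\[
\Theta L-1\le(\Theta+\e\eta)L-b\eta T,
\]
so $b\le2\e N$ for large $N$. Thus \eqref{eq:claim} applies to one of the first $3\e N$ pieces and to one of the last $3\e N$.

Keep the flow between the starting times of these two pieces, and keep the particles that lie in the corresponding balls at both times. Their mass is at least $1-2\e$. By \eqref{eq:travel}, discarding the other times and particles changes $\Delta$ by at most $C\e^{1/q'}L$. So the centres of the two balls are at least $(\Theta-C\e^{1/q'})L-1-2R$ apart. Since $R$ is independent of $N$, the proposition follows after renaming $\e$.
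\end{proof}

\section{The sharp lower bound}\label{sec:lower}

Let $\ell>\liminf\dist^K(\phi_0,\phi_1)/\cp(1/K)$. In this section we prove that $\ell\ge\theta\B(\phi_0,\phi_1)$.

Along a sequence $K\to\infty$, choose paths $\phi_t^K$ with $J\phi^K_t\ge1/K$ and $\|u^K_t\|\le\ell\cp(1/K)$. Let $\pi_K$ be their plans. If $s=0$, then $\E(\pi_K)\le\ell$ by \eqref{eq:zero}, and we are done. So assume $s>0$.

By \eqref{eq:star}, $\pl_t\phi^K$ is bounded in $L^r((0,1)\times\Omega)$ for $1<r<q$. Hence a subsequence of $\pi_K$ converges weakly to an admissible plan $\pi$, concentrated on $W^{1,r}$ curves. Two such curves have the same derivative at almost every time at which they meet. By Fubini's theorem, almost every $t\in(0,1)$ therefore has two properties: $\pi$-almost every curve is differentiable at $t$, and almost all the curves through any one atom at time $t$ have the same velocity. Fix such a $t$. It suffices to prove that
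\begin{equation}\label{eq:goal}
\int|\dot\gamma(t)|^pm_\pi(t,\gamma(t))^{\alpha-1}\,d\pi\le(\ell/\theta)^p .
\end{equation}

\begin{lemma}\label{lem:count}
Let $D_1,\dots,D_N$ be disjoint compact sets, and let $m_k,v_k>0$ satisfy $\pi\{\gamma(t)\in D_k,\ |\dot\gamma(t)|>v_k\}>m_k$. Then $\sum m_k^\alpha v_k^p\le(q'\ell)^p$.
\end{lemma}

\begin{proof}
Take cutoffs $0\le\chi_k\le1$ with disjoint supports, equal to $1$ on open sets $U_k\supset D_k$. For small $h>0$, the open set of curves
\[
O_k=\{\gamma:\ \gamma([t,t+h])\subset U_k,\ |\gamma(t+h)-\gamma(t)|>hv_k\}
\]
has $\pi(O_k)>m_k$. So for large $K$ there is $A_k\subset\Omega$, of measure $m_k$, whose trajectories lie in $O_k$.

Fix $\e>0$, and for $\tau\in[t,t+h]$ let $f=(|u^K_\tau|-\e)_+$. The measure of $\{f\ne0\}$ tends to zero, uniformly in $\tau$. By \eqref{eq:loc} and \eqref{eq:small}, $(\sum\|\chi_kf\|^p)^{1/p}\le(\ell+o(1))\cp(1/K)$. Applying \eqref{eq:one} to each $\chi_kf$ gives
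\[
\Big(\sum_km_k^\alpha\Big(\frac1{m_k}\int_{A_k}(|\pl_\tau\phi_\tau^K|-\e)_+\Big)^p\Big)^{1/p}\le q'\ell+o(1).
\]
Averaging in $\tau$ and using Minkowski's inequality, we get $\sum m_k^\alpha(v_k-\e)_+^p\le(q'\ell)^p$.
\end{proof}

\paragraph{Only atoms move}
Suppose that the curves with $m_\pi(t,\gamma(t))=0$ and $|\dot\gamma(t)|>v>0$ have measure greater than some $a>0$. Their distribution at time $t$ has no atoms. So for every $N$ there are $N$ disjoint compact sets, each containing more than $a/N$ of it. Lemma~\ref{lem:count} gives $N^{1-\alpha}a^\alpha v^p\le(q'\ell)^p$, which is impossible because $\alpha<1$.

The left side of \eqref{eq:goal} is thus a sum over atoms, as in \eqref{eq:intro}. If $sp=n$, then $q'=\theta=1$, and Lemma~\ref{lem:count} applied to the atoms proves \eqref{eq:goal}.

\paragraph{The constant for $sp<n$}
Consider atoms $z_1,\dots,z_N$, with velocities $w_k$ and masses greater than $m_k>0$. Given $\eta>0$, Lemma~\ref{lem:hardy} provides cutoffs $\chi_k$ with disjoint supports, equal to $1$ on small open balls $U_k$ about $z_k$, such that $(\sum[\chi_ku]^p)^{1/p}\le(1+\eta)[u]$. As above, for small $h$ and large $K$ there are sets $A_k$ of measure $m_k$ whose trajectories stay in $U_k$ during $[t,t+h]$ and satisfy $|\gamma(t+h)-\gamma(t)-hw_k|<\eta h$.

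During this time the flow of $\chi_ku^K_\tau$ carries the measure $K^{-1}(\phi^K_t)_*(\mathbf 1_{A_k}dx)$, which has mass $m_k/K$. By \eqref{eq:cell},
\[
h\,m_k^{1/q}(|w_k|-\eta)\le(\Theta+\eta)K^{1/q}\int_t^{t+h}[\chi_ku^K_\tau]\,d\tau+o(1).
\]
Take the $\ell^p$-norm of the positive parts, let $K\to\infty$, and then let $\eta\to0$. Since $K^{1/q}\cp(1/K)\to c_0$, we obtain $(\sum m_k^\alpha|w_k|^p)^{1/p}\le\Theta c_0\ell=\ell/\theta$. This proves \eqref{eq:goal}.

\section{Construction with the sharp constant}\label{sec:upper}

The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{pn:upper}
If $\pi$ is admissible and $\E(\pi)<\infty$, then
\[
\limsup_{K\to\infty}\frac{\dist^K(\phi_0,\phi_1)}{\cp(1/K)}\le\theta\E(\pi).
\]
\end{proposition}

We replace $\pi$ by finitely many polygonal trajectories, one for each cube of a coarse grid. We gather each cube into a drop, move the drops along these trajectories, and correct the result in the gaps. We assume $n\ge2$ until Section~\ref{sec:1d}. Throughout, $\lambda=K^{-1/n}$, $\e>0$ is small, and $(\phi_t)$ is a fixed path from $\phi_0$ to $\phi_1$ supported in $\Omega$.

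\subsection{Step I: Finitely many trajectories}

Divide $\Omega$ into open cubes $P_1,\dots,P_N$ of side $\delta\le1$, with centres $x_i$. For a path $\Gamma=(\gamma_1,\dots,\gamma_N)$ in $(\R^n)^N$, let $\E(\Gamma)$ be the energy of the measure that gives mass $\delta^n$ to each $\gamma_i$.

Let $\Conf\subset(\R^n)^N$ be the complement of the diagonals $\{y_i=y_j\}$. Let $\xi$ be the homotopy class in $\Conf$, with fixed endpoints, of $t\mapsto(\phi_t(x_i))_i$. Every path from $\phi_0$ to $\phi_1$ gives the same class. For $n\ge3$ this is because $\Conf$ is simply connected, and for $n=2$ because $\Diffc(\R^2)$ is \cite{Sma59}. We call $\Gamma$ \textbf{untangled} if it is a uniform limit of paths in the class $\xi$. For $n\ge3$, every path with the right endpoints is untangled.

Call an open set $U\subset(\R^n)^N$ \textbf{adapted} to a point $z$ if it is star-shaped about $z$ and meets only diagonals that contain $z$.

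\begin{lemma}\label{lem:loops}
Let $\Gamma$ be untangled, let $0=a_0<\dots<a_k=1$, and let $U_j\supset\Gamma([a_{j-1},a_j])$ be adapted to $z_j$. Let $\beta$ be a path in $\Conf$ with the same endpoints as $\Gamma$, with $\beta([a_{j-1},a_j])\subset U_j$, and with each $\beta(a_j)$ sufficiently close to $\Gamma(a_j)$. Suppose that during $[a_{j-1},a_j]$ it visits a ball $B_j\subset U_j$ centred at $z_j$. Then $\beta$ can be put in the class $\xi$ by inserting a loop in each $B_j\cap\Conf$.
\end{lemma}

\begin{proof}
Take $\beta_0\in\xi$ close to $\Gamma$. The intersection of $\Conf$ with a ball is connected, so we may assume that $\beta_0(a_j)=\beta(a_j)$. On the $j$-th interval the two paths then differ by a loop in $U_j\cap\Conf$, which we base at a point of $\beta$ in $B_j$. Contraction towards $z_j$ preserves both $U_j\cap\Conf$ and $B_j\cap\Conf$, and deforms this loop into $B_j$.
\end{proof}

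\begin{lemma}\label{lem:polygon}
For every sufficiently fine grid there is an untangled polygonal path $\Gamma$ in $\Omega^N$ with $\E(\Gamma)\le\E(\pi)+\e$.
\end{lemma}

\begin{proof}
\textbf{1. Sampling.}
Choose the $\gamma_i$ independently, with $\gamma_i$ distributed as $\pi$ conditioned on $\gamma(0)\in\phi_0(P_i)$. Fix $t$ and $\gamma_i$, and let $m=m_\pi(t,\gamma_i(t))$. The number $S$ of indices $j\ne i$ with $\gamma_j(t)=\gamma_i(t)$ is a sum of independent Bernoulli variables, with total mean $b\ge m\delta^{-n}-1$. Hence
\[
\mathbb E\,\frac1{1+S}=\int_0^1\mathbb E\,(1-y)^S\,dy\le\int_0^1e^{-by}\,dy\le\min\{1,1/b\}.
\]
Using Jensen's inequality twice, we get
\[
\mathbb E\,\E(\Gamma)\le\int_0^1\Big(\int|\dot\gamma|^p\max\{\delta^n,m_\pi(t,\gamma(t))-\delta^n\}^{\alpha-1}\,d\pi\Big)^{1/p}dt.
\]
The maximum is at least $m_\pi/2$ and tends to $m_\pi$. By dominated convergence, the right side tends to $\E(\pi)$ as $\delta\to0$.

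Fix a sample in the support of $\pi$ whose energy is at most the mean. Each $\gamma_i$ joins $\phi_0(y_i)$ to $\phi_1(y_i)$ for some $y_i\in P_i$. Attach to its two ends the images of the segment $[x_i,y_i]$ under $\phi_0$ and $\phi_1$. This adds at most $C\delta(N\delta^{n\alpha})^{1/p}\le C\delta^{1-s}$ to the energy. The resulting path is untangled: if $n=2$, admissibility implies that the sample is a uniform limit of $N$-tuples of trajectories of paths from $\phi_0$ to $\phi_1$.

\textbf{2. Confinement.}
Let $\Pi$ be the nearest point projection onto the convex hull of the points $\phi_0(x_i),\phi_1(x_i)$, which is a compact subset of $\Omega$. Apply $\Pi$ to every $\gamma_i$. Speeds do not increase and multiplicities do not decrease, so the energy does not increase. The maps $(1-\tau)\Pi+\tau\id$, $0<\tau\le1$, are strictly monotone, hence injective, and they fix the endpoints. So the path remains untangled.

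\textbf{3. Chords.}
For a partition $\mathcal G$ of the indices into groups, let $L_{\mathcal G}$ be the subspace of $(\R^n)^N$ on which the coordinates in each group agree. Give it the norm $|v|_{\mathcal G}=(\sum_{G\in\mathcal G}(\delta^n\#G)^\alpha|v_G|^p)^{1/p}$. A segment in $L_{\mathcal G}$ has energy at most its length in this norm. If $\mathcal G(t)$ is the partition defined by the coincidences at time $t$, then $\E(\Gamma)=\int|\dot\Gamma|_{\mathcal G(t)}dt$.

Almost every $t$ is a point of differentiability of $\Gamma$, a Lebesgue point of this integrand, and a density point of $\{\tau:\mathcal G(\tau)=\mathcal G(t)\}$. For such $t$ there are arbitrarily small $h$ for which the chord over $[t,t+h]$ has energy at most $\eta h$ more than the arc, where $\eta>0$ is given. By Vitali's theorem, finitely many disjoint such intervals cover all of $[0,1]$ but a set of arbitrarily small measure. The chords over the remaining intervals have arbitrarily small total energy, by absolute continuity. So there are inscribed polygons whose energy exceeds $\E(\Gamma)$ by as little as we wish, and any finite set of times can be included among their vertices.

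By compactness there are $0=a_0<\dots<a_k=1$ and $t_j\in[a_{j-1},a_j]$ such that $\Gamma([a_{j-1},a_j])$ lies in a ball adapted to $\Gamma(t_j)$. Include all the $a_j$ and $t_j$ among the vertices. Lemma~\ref{lem:loops} then applies, with arbitrarily small balls $B_j$, to paths in $\Conf$ that are close to the polygon. Hence the polygon is untangled.
\end{proof}

\subsection{Step II: Moving a group of cubes}

Let $X$ be a finite disjoint union of closed cubes. Embeddings of $X$ in $\R^n$ are smooth and orientation preserving. We use two standard facts (cf.\ \cite[Chapter 8]{Hir76}). First, smooth paths of embeddings, and smooth families of such paths, are induced by flows. Second, taking values and derivatives at the centres is a weak homotopy equivalence between embeddings and configurations of points with positive frames. In particular the space of embeddings is connected.

Suppose that a path $f_t$ of embeddings has Jacobian at least $1$ at both ends. Multiplying it by a suitable positive function of $t$ makes $Jf_t\ge1$ throughout, without changing its ends or its homotopy class. We call the rescaled path $z+\lambda f_t$ a \textbf{local move}. It has Jacobian at least $1/K$. It is induced by a flow supported within $O(\lambda)$ of $z$, of length
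\[
O(\lambda^{1+n/q})=o(\cp(1/K)).
\]

\begin{lemma}\label{lem:move}
There is $N_0=N_0(\e)$ with the following property. Let $X$ consist of at least $N_0$ congruent cubes of total volume $m$, let $f$ be an embedding of $X$ with $Jf\ge1$, and let $v\in\R^n$. For large $K$ there is a flow $g_t$ such that:
\begin{enumerate}
\item $g_t\circ(\lambda f)$ has Jacobian at least $1/K$, and is homotopic with fixed ends to $\lambda f+tv$;
\item its velocity at time $t$ is supported within $o(1)$ of $tv$, and has norm at most $(\theta+\e)m^{1/q}|v|\cp(1/K)$.
\end{enumerate}
The homotopy also stays within $o(1)$ of $tv$ at time $t$.
\end{lemma}

\begin{proof}
We may assume $v\ne0$. Let $\eta$ be small compared with $\e$.

Suppose first that $s=0$ or $sp=n$. If $N_0$ is large, translates of the cubes fit disjointly into a ball of volume $(1+\eta)m$. Put them there by a local move, translate the rescaled ball using a test function from Lemma~\ref{lem:cap}(c), and undo the local move on arrival. Parametrized with almost constant speed, this flow has the stated properties.

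Now let $s>0$ and $sp<n$. Take a flow $k_t$, with $R$, $L$ and $w$, from Proposition~\ref{pn:drop} with parameter $\eta$. After a rotation, $w$ is a positive multiple of $v$. Put
\[
U=B_R(0)\cap k_1^{-1}(B_R(w)),\qquad \rho=\min_tJk_t .
\]
Then $\rho$ is continuous, and $\int_U\rho\ge1-\eta$, because a measure carried by $k$ has density at most $\rho$.

Let $O_t$ be a path of rotations with $O_0=\id$ and $O_1w=-w$, and put $r_t(x)=w+O_t(x-w)$. On $U$, follow in turn the paths
\begin{equation}\label{eq:cycle}
k_t,\qquad r_tk_1,\qquad r_1k_{1-t},\qquad 2w+O_{1-t}.
\end{equation}
They fit together because $r_1=2w+O_1$. This \emph{cycle} has Jacobian at least $\rho$, and it ends at the translation by $2w$. The family $r_tk_\tau$ deforms its first three parts into $r_t$, so the cycle is homotopic to the straight translation. The rotations need only act on balls of radius $R$. So the cycle is induced by a flow of $[\,\cdot\,]$-length at most $2L+CR^{1+n/q}$. Fix $L$ so large that this is at most $2(1+\eta)L$.

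Rescale the cycle by $a=(m/(1-2\eta))^{1/n}$, keeping the notation, so that $\int_U\rho>m$. Choose finitely many disjoint cubes $Q\subset U$ with $\sum|Q|\min_Q\rho>m$. If $N_0$ is large, the cubes of $X$ can be packed disjointly into these, those placed in $Q$ being dilated by $(\min_Q\rho)^{-1/n}$. By scale invariance $N_0$ does not depend on $m$. This embedding of $X$ keeps Jacobian at least $1$ throughout the cycle.

Rescale by $\lambda$. Pass to this embedding by a local move, and repeat the cycle until the remaining distance to $v$ is $O(\lambda)$. Cover that distance by a translation, and undo the local move. The $L^p$-part of the norm is of lower order, by a factor $\lambda^s$. So the total length is at most
\[
\Big(\frac{1+\eta}{\Theta-\eta}+o(1)\Big)(a\lambda)^{n/q}|v| .
\]
Since $\lambda^{n/q}/\Theta=(\theta+o(1))\cp(1/K)$, this is less than $(\theta+\e)m^{1/q}|v|\cp(1/K)$ for small $\eta$. All the cycles have the same length and the other pieces are negligible. Hence, at almost constant speed, the position at time $t$ is $tv+o(1)$.
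\end{proof}

\subsection{Step III: Following the trajectories}

Fix $\delta$ and $\Gamma$ as in Lemma~\ref{lem:polygon}. Fix $A\ge1$, depending only on $\phi_0,\phi_1$, with $A^nJ\phi_0,\,A^nJ\phi_1\ge2$. Divide $Z=[-\delta,\delta]^n$ dyadically into at least $N_0$ equal cubes, and contract each by $1/2$ about its centre. Let $X\subset Z$ be the resulting set. It has volume $\delta^n$.

\begin{lemma}\label{lem:follow}
For large $K$ there is a flow $H_t$ supported in $\Omega$, with
\[
\len H\le\big((\theta+\e)\E(\Gamma)+\e\big)\cp(1/K),
\]
such that the following holds. The path of embeddings of $N$ copies of $X$ given by $z\mapsto H_t\phi_0(x_i+A\lambda z)$ has Jacobian at least $1/K$, and is homotopic with fixed ends to $z\mapsto\phi_t(x_i+A\lambda z)$.
\end{lemma}

\begin{proof}
Include all isolated collision times among the vertices $0=t_0<\dots<t_k=1$ of $\Gamma$. On each open edge the indices then form fixed groups $G$, each with a common affine trajectory $\gamma_G$. Distinct groups are at distance at least $c\,d(t)$, where $c>0$ and $d(t)$ is the distance from $t$ to the nearest vertex.

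\textbf{1. A rigid motion.}
We first move $N$ copies of $Z$. For each edge and each group, fix an embedding $f_G$ of its copies of $Z$ by translations. While $d(t)\ge R\lambda$, place the group at $\gamma_G(t)+\lambda f_G$. Here $R$ is a large constant, chosen so that the groups stay well separated.

The cubes whose trajectories pass through a point $y$ at time $t_j$ have positions $y+\lambda f^\pm$ at the times $t_j\pm R\lambda$, where the embeddings $f^\pm$ are independent of $\lambda$. Join these positions by a local move. At $t=0$ we have
\[
\phi_0(x_i+A\lambda z)=\phi_0(x_i)+\lambda\big(A\,d\phi_0(x_i)z+O(\lambda)\big)\quad\text{in }C^1(Z).
\]
Remove the error by linear interpolation, which costs $O(\lambda^{1+n/q})$ and keeps the Jacobian above $1/K$, and continue with a local move. Treat $t=1$ in the same way.

We now adjust the homotopy class. A thin neighbourhood of the half-edges of $\Gamma$ that meet at $\Gamma(t_j)$ is adapted to $\Gamma(t_j)$. By Lemma~\ref{lem:loops}, the path of centres can be put in the class $\xi$ by inserting a small loop at each vertex. Such a loop is a product of loops of the clusters of colliding points, so it can be included in the local moves. Adding full rotations of the cubes to the last local moves also matches the frames with $d\phi_t(x_i)$. The construction depends continuously on small $\lambda$, so these choices are independent of $\lambda$. The rigid motion now lies in the required class.

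\textbf{2. The cost.}
Fix a small $\tau>0$. While $R\lambda\le d(t)\le\tau$, generate the rigid motion with the cutoffs \eqref{eq:bump}, taking $b$ comparable to $\lambda$ and $d$ comparable to $d(t)$. By \eqref{eq:kappa} this costs at most $C\tau\log(e/\tau)\cp(1/K)$, with $C$ independent of $\tau$ and $K$.

On the part of each edge where $d(t)\ge\tau$, restrict to the copies of $X$, and replace the translation of each group by the flow of Lemma~\ref{lem:move}. This does not change the homotopy class. The supports for different groups stay a fixed distance apart, and their measure tends to zero. By \eqref{eq:far}, these parts cost at most $(\theta+\e+o(1))\E(\Gamma)\cp(1/K)$ altogether. The local moves cost $o(\cp(1/K))$. It remains to choose $\tau$ small.
\end{proof}

\subsection{Step IV: Error correction in the gaps}

Given a large $K$, refine the grid dyadically to a side $\delta'$, and put $F=F_{\delta',\e}$. We take $\delta'$ so small that $(\delta'/\delta)^{1-s}=o(\cp(1/K))$.

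In each $P_i$ apply Lemma~\ref{lem:gather}(b), with ratio $2A\lambda$. This takes $F\cap P_i$ into $x_i+A\lambda Z$. Then apply Lemma~\ref{lem:gather}(a), with ratio $1/2$, in each cube of the subdivision that defines $X$; this costs $O(\lambda^{1+n/q})$. We obtain a flow $h_t$ in $\Omega$ such that $h_1(F)$ lies in the interior of
\[
Y=\bigcup_i(x_i+A\lambda X),
\]
with $Jh_t\ge(A\lambda)^n=Jh_1$ on $F$. By \eqref{eq:disjoint}, $\len h\le(C\delta^{1-s}+o(1))\cp(1/K)$, where $C$ is independent of $\delta$ and $\e$.

By Lemma~\ref{lem:follow}, the paths $H_t\phi_0|_Y$ and $\phi_t|_Y$ are homotopic with fixed ends. The homotopy can be taken in $\Omega$, because the inclusion $\Omega\subset\R^n$ induces a homotopy equivalence of configuration spaces. Extend its velocities to a smooth family of fields supported in $\Omega$, which agree with the velocities of $H_t\phi_0$ and of $\phi_t$ at the two ends of the homotopy. Their time-one maps give a path from $H_1\phi_0$ to $\phi_1$ that is constant on $Y$. Therefore
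\[
\phi_1(H_1\phi_0)^{-1}\in\Diff_0\big(\Omega\setminus\phi_1h_1(F)\big).
\]
By Theorem~\ref{thm:local}, this map is the endpoint of a flow $g_t$ in that open set, of length $o(\cp(1/K))$.

Now concatenate the paths
\[
\phi_0h_t,\qquad H_t\phi_0h_1,\qquad g_tH_1\phi_0h_1,\qquad \phi_1h_{1-t}.
\]
The result joins $\phi_0$ to $\phi_1$ in $\Omega$, and has Jacobian at least $1/K$ on $F$. By Proposition~\ref{pn:gaps}, with $K'=(1-2\e)^{-n}K$,
\[
\dist^{K'}(\phi_0,\phi_1)\le\big((\theta+\e)(\E(\pi)+\e)+\e+C\delta^{1-s}+o(1)\big)\cp(1/K).
\]
By Lemma~\ref{lem:cap}(c), $\cp(1/K)/\cp(1/K')\to(1-2\e)^{-n/q}$. Letting $K\to\infty$, then $\delta\to0$ and $\e\to0$, proves Proposition~\ref{pn:upper} for $n\ge2$.

\subsection{The one-dimensional case}\label{sec:1d}

For $n=1$ the argument needs two changes.

First, homotopy classes are replaced by the order of the points. A path $\Gamma$ with the right endpoints is untangled exactly when $\gamma_1\le\dots\le\gamma_N$. Samples from an admissible plan have this property, and it is preserved by projections and by chords. We choose all embeddings to respect the order. Such embeddings form a convex set, so Lemma~\ref{lem:loops} is not needed.

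Second, the cycle \eqref{eq:cycle} uses rotations. Instead, on the interval $U$, follow $k_t$ by the affine homotopy from $k_1$ to the translation by $w$. Its Jacobian is at least $\min\{1,k_1'\}\ge\rho$. Its velocity is bounded by $2R$ and has derivative at most $1/(t(1-t))$ in absolute value, and it extends with comparable bounds to a field supported in $B_{3R}(w)$. By \eqref{eq:interp}, this cycle translates $U$ by $w$ and has length at most $L+C(R)$. The rest of the proof is unchanged. \qed

\end{document}
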